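\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gldim}{gldim}

\begin{document}

\title{Artin--Schelter regularity in families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :}
We prove that Artin--Schelter regularity and finiteness of the global dimension are open conditions in a flat noetherian family of connected graded algebras, over any commutative base. This answers a recent question. For an arbitrary flat family, we give a necessary and sufficient condition for regularity to spread from one fibre to its neighbours. We then show that, if no growth condition is imposed, regularity is not open in general. We construct a cubic potential in $18$ variables, depending on a unit $q$, whose Jacobi algebra is regular exactly when no quantum integer $[n]_q$ vanishes. Thus the set of regular cubic potentials is not constructible, and there is a flat finitely generated $\Z$-algebra which is regular over $\mathbb Q$ and is not regular modulo any prime.

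\section{Introduction}

Let $k$ be a field of arbitrary characteristic and let $A=k\oplus A_1\oplus A_2\oplus\cdots$ be a graded algebra with finite dimensional components. We say that $A$ is {\it regular} of dimension $d$ if $\gldim A=d<\infty$ and if, for some integer $l$, the graded Ext groups satisfy
$$\left\{\begin{array}{l}
\Ext^i_A(k,A)=0\ \ {\rm if}\ i\neq d,\\
\Ext^d_A(k,A)\simeq k(l).
\end{array}\right.$$
Artin and Schelter ([A-S]) also require polynomial growth. This is automatic when $A$ is noetherian ([S-Z]). We reserve the name {\it Artin--Schelter regular} for regular algebras of polynomial growth.

Let $C$ be a commutative noetherian ring. A {\it flat family} over $C$ is a graded $C$-algebra $A=C\oplus A_1\oplus A_2\oplus\cdots$ whose components are finitely generated projective $C$-modules. Its fibre at $\p\in\Spec C$ is $A(\p)=A\otimes_C\kappa(\p)$, where $\kappa(\p)$ is the residue field. Suppose that one fibre is regular. Are the neighbouring fibres regular?

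For formal deformations, the condition on $\Ext(k,A)$ is known to lift: Chemla ([Ch]) proves this over $k[[h]]$ for a noetherian algebra, with no grading. On an algebraic base, semicontinuity gives one open condition in each degree, hence only a countable intersection of open sets. This is the form taken by the Koszul deformation principle ([Dr], [P-P]) and by Bocklandt's genericity theorem for Calabi--Yau potentials ([Bo]). For Artin--Schelter regular algebras of dimension $3$ generated in degree one, openness follows from the geometric criterion of [A-T-V]. Question 4.13 of [HR] asks whether it holds for every flat family which is affine and noetherian, the base being a regular affine domain over an algebraically closed field. The same problem is raised there for finiteness of the global dimension.

Both answers are positive. Consider the condition
$$({\rm F})\qquad \Tor_i^A(C,C)\ \hbox{is a finitely generated $C$-module for every }i.$$
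It holds as soon as $A$ is noetherian on one side.\\

{\bf Theorem \ref{open}}

{\it Let $A$ be a flat family over $C$.

a) If $A$ satisfies {\rm (F)}, then for each $d$ the set of $\p$ such that $\gldim A(\p)\leq d$ is open.

b) If $A$ satisfies {\rm (F)}, then for each $d$ the set of $\p$ such that $A(\p)$ is regular (respectively Artin--Schelter regular) of dimension $d$ is open.

c) Conversely, if all the fibres of $A$ are regular, then $A$ satisfies {\rm (F)}.}\\

We then prove that the countable intersections mentioned above need not be open. The main step is the following construction.\\

{\bf Theorem \ref{transfer}}

{\it Let $R=k\langle x_1,\dots,x_m\rangle/(r_1,\dots,r_\rho)$, where $\rho\geq1$ and the $r_j$ are homogeneous of degree $2$. There is an explicit cubic potential $w$ in $3m+3+\rho$ variables, depending in an affine linear way on $(r_1,\dots,r_\rho)$, with the following property. The Jacobi algebra of $w$ is regular if and only if the $r_j$ are linearly independent and $\gldim R\leq 2$.}\\

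It has been known since the work of Anick ([An]) and of Fr\"oberg, Gulliksen and L\"ofwall ([F-G-L]) that the homological behaviour of a quadratic algebra can change at infinitely many values of a parameter. We apply theorem \ref{transfer} to an algebra of the type they introduced. Set $[n]=1+q+\dots+q^{n-1}$.\\

{\bf Theorem \ref{example}}

{\it There is a cubic potential $w_q$ in $18$ variables, with coefficients in $\Z[q]$, such that, for every field $k$ and every $q\in k^\times$, the Jacobi algebra of $w_q$ over $k$ is regular if and only if $[n]\neq 0$ for all $n\geq 1$.}\\

So the regular cubic potentials in $18$ variables over $\mathbb C$ form a set which is neither constructible nor open for the usual topology. Dividing by the torsion, we obtain finitely generated flat families whose regular locus is not open (corollary \ref{flat}). Over $\Z$, this locus can be reduced to the generic point.\\

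{\bf Remark :}

These regular algebras have exponential growth. For the global dimension we also give a counterexample of polynomial growth, with Hilbert series $(1-t)^{-3}$ (proposition \ref{polynomial}). We do not decide whether regularity is open in flat families of polynomial growth which are not noetherian.

\section{Graded algebras over a commutative base}

Unless otherwise stated, modules are graded and bounded below. A module is {\it finite free} if it is a finite sum of shifts $A(-j)$. We write $M^\vee=\Hom_A(M,A)$ for the dual of such a module, $A_+$ for the ideal of elements of positive degree, and $h_A$ for the Hilbert series.

We first recall some facts about a connected graded algebra $A$ over a field $k$. Its left and right global dimensions are both equal to the projective dimension of $k$, that is to $\sup\{i\mid \Tor_i^A(k,k)\neq0\}$. Assume that $A$ is regular of dimension $d$. Then the minimal resolution $F_\bullet$ of the left module $k$ consists of finite free modules, and $F^\vee_\bullet$, read backwards, is the minimal resolution of the right module $k(l)$ ([S-Z], proposition 3.1). In particular regularity is a left-right symmetric property, and
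\begin{equation}\label{shape}
F_d=A(-l),\qquad F_i\ \hbox{is generated in degrees}<l\ \hbox{for}\ i<d.
\end{equation}
It follows that $1/h_A$ is a polynomial of degree $l$.

Let now $A$ be a flat family over $C$. For an $A$-module $M$ we set $M(\p)=M\otimes_C\kappa(\p)$. The Hilbert series of $A(\p)$ is constant on each of the finitely many connected components of $\Spec C$. Hence polynomial growth is an open and closed condition.

\begin{lemma}\label{nakayama}
Let $M$ be a finitely generated $A$-module such that $M(\p)=0$. Then $M_f=0$ for some $f\in C\setminus\p$.
\end{lemma}

{\it Proof of the lemma :}
The $C$-module $M/A_+M$ is finitely generated and has zero fibre at $\p$. So it is killed by some $f\notin\p$. Then $M_f=A_+M_f$, and $M_f$ vanishes because it is bounded below. $\Box$

\begin{lemma}\label{syzygy}
Let $0\to Z\to F_{i-1}\to\dots\to F_0\to C\to0$ be an exact sequence of left $A$-modules, with $i\geq 1$ and all $F_j$ finite free.

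a) The sequence remains exact on every fibre.

b) If $A$ satisfies {\rm (F)}, then $Z$ is finitely generated.
\end{lemma}

{\it Proof of the lemma :}
The modules $C,F_0,\dots,F_{i-1}$ are projective over $C$. So the sequence splits over $C$, which gives a). Dimension shifting gives an exact sequence
$$0\to\Tor_i^A(C,C)\to Z/A_+Z\to F_{i-1}/A_+F_{i-1}.$$
As $C$ is noetherian, (F) implies that $Z/A_+Z$ is finitely generated over $C$. Homogeneous lifts of its generators generate $Z$. $\Box$\\

{\bf Remark :}

Condition (F) is left-right symmetric, so lemma \ref{syzygy} also holds for right modules. It is preserved by localization of $C$. If $A$ is left noetherian, then the left module $C$ has a resolution by finite free modules, so (F) holds. The same is true if $A$ is right noetherian.

\section{Openness of the regular locus}

\begin{theorem}\label{open}
Let $A$ be a flat family over $C$.

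a) If $A$ satisfies {\rm (F)}, then for each $d$ the set of $\p$ such that $\gldim A(\p)\leq d$ is open.

b) If $A$ satisfies {\rm (F)}, then for each $d$ the set of $\p$ such that $A(\p)$ is regular (respectively Artin--Schelter regular) of dimension $d$ is open.

c) Conversely, if all the fibres of $A$ are regular, then $A$ satisfies {\rm (F)}.
\end{theorem}

{\bf Remarks :}

1) Let $A$ be a left noetherian $\mathbb N$-graded ring such that $C=A_0$ is central and $A$ is flat over $C$. Then $C$ is noetherian and each $A_n\simeq A_{\geq n}/A_{\geq n+1}$ is finitely generated over $C$. So $A$ is a flat family satisfying (F), and b) answers Question 4.13 of [HR].

2) By b) and c), a point $\p$ of the regular locus is interior to it if and only if $A_f$ satisfies (F) for some $f\notin\p$.\\

{\it Proof of the theorem \ref{open} :}

In the proofs of a) and b) we fix $\p$. To {\it shrink} will mean to replace $C$ by $C_f$ for some $f\notin\p$. We will do so finitely many times.

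a) Assume that $\gldim A(\p)\leq d$. We lift the minimal resolution of $\kappa(\p)$ one term at a time, starting with $Z_0=C$. Suppose that $F_0,\dots,F_{i-1}$ have been constructed and that their fibres at $\p$ are the first terms of this resolution. Let $Z_i$ be the last kernel. By lemma \ref{syzygy}, $Z_i$ is finitely generated and $Z_i(\p)$ is the $i$-th syzygy of $\kappa(\p)$.

Choose homogeneous elements of $Z_i$ whose images form a minimal system of generators of $Z_i(\p)$. They define a map $F_i\to Z_i$ with $F_i$ finite free. Its cokernel has zero fibre at $\p$. By lemma \ref{nakayama}, it is onto after shrinking, and we call its kernel $Z_{i+1}$.

We have $Z_{d+1}(\p)=0$, so $Z_{d+1}=0$ after shrinking. We get a resolution
$$0\to F_d\to\dots\to F_0\to C\to0$$
by finite free left modules, which is minimal at $\p$. It is exact on every fibre, and a) follows.

b) Assume that $A(\p)$ is regular of dimension $d$. Let $F_\bullet$ be as above. The same construction on the right gives, after shrinking, a resolution $G_\bullet\to C$ of length $d$ by finite free right modules, which is minimal at $\p$.

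The shifts occurring in $F_\bullet$ are those of its fibre at $\p$, so they satisfy (\ref{shape}). Thus $F_d^\vee=A(l)$, and $F_{d-1}^\vee$ lives in degrees $>-l$. Therefore the projection $F_d^\vee\to C(l)$ vanishes on the image of $F_{d-1}^\vee$. As $G_\bullet(l)$ is a resolution of $C(l)$, this projection lifts to a morphism of complexes
$$\psi_i:F_{d-i}^\vee\longrightarrow G_i(l),\qquad 0\leq i\leq d.$$
On the fibre at $\p$, both complexes are minimal resolutions of $\kappa(\p)(l)$ and $\psi(\p)$ lifts the identity. So each $\psi_i(\p)$ is an isomorphism.

By lemma \ref{nakayama}, each $\psi_i$ is onto after shrinking. Its kernel is then a direct summand of $F_{d-i}^\vee$ with zero fibre at $\p$, so it vanishes after shrinking again. Hence $F_\bullet^\vee$, read backwards, is a finite free resolution of $C(l)$. This remains true on every fibre, so all the fibres are now regular of dimension $d$. We have already seen that polynomial growth is an open condition.

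c) The integer $l$ attached to $A(\p)$ is the degree of $1/h_{A(\p)}$, so it is bounded by some $l_0$ on $\Spec C$. As $A$ is projective over $C$, the modules $\Tor_i^A(C,C)$ are computed by the reduced bar complex, whose $i$-th term is the $i$-th tensor power of $A_+$ over $C$. Let $\mathcal B_n$ be its part of internal degree $n$. This is a bounded complex of finitely generated projective $C$-modules, and $\mathcal B_n\otimes_C\kappa(\p)$ is the corresponding complex for $A(\p)$.

For $n>l_0$, all these fibres are acyclic by (\ref{shape}). Then $\mathcal B_n$ is acyclic: otherwise its nonzero homology module of lowest homological degree would be finitely generated with all its fibres zero. So $\bigoplus_i\Tor_i^A(C,C)$ is the homology of $\bigoplus_{n\leq l_0}\mathcal B_n$, which is finitely generated. $\Box$

\section{Cubic potentials}

In this section $k$ is a field.

\subsection{Recollection on Jacobi algebras}

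The material of this subsection is standard ([Bo], [G]). Let $V$ be a vector space with a basis of $N$ letters, and let $w\in V^{\otimes3}$. For a letter $g$, the cyclic derivative $\partial_g$ is the linear map defined on words by
$$\partial_g(g_1g_2g_3)=\delta_{g,g_1}\,g_2g_3+\delta_{g,g_2}\,g_3g_1+\delta_{g,g_3}\,g_1g_2.$$
The {\it Jacobi algebra} of $w$ is the quotient $A$ of the tensor algebra $T(V)$ by the $N$ relations $\partial_gw$. The sum of the three cyclic rotations of $w$ is
$$\widehat w=\sum_g g\,(\partial_gw)=\sum_g(\partial_gw)\,g=\sum_{g,g'}g\,H_{g,g'}\,g',$$
where $H$ is an $N\times N$ matrix with entries in $V$. Let $\mathbf g$ be the column of the letters. The entries of $H\mathbf g$ and those of ${}^t\mathbf gH$ are the $\partial_gw$. So right multiplication on row vectors defines a complex of left modules
$$K:\qquad 0\to A(-3)\xrightarrow{\ {}^t\mathbf g\ }A(-2)^N\xrightarrow{\ H\ }A(-1)^N\xrightarrow{\ \mathbf g\ }A\to0,$$
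placed in homological degrees $3,2,1,0$. Left multiplication on column vectors defines a similar complex $K'$ of right modules. Up to a shift, $K$ and $K'$ are dual to each other. As the $\partial_gw$ generate the ideal of relations, both complexes have $H_0=k$ and $H_1=0$.

\begin{lemma}\label{criterion}
Assume that $\widehat w\neq0$. Then $A$ is regular if and only if $K$ and $K'$ are resolutions of $k$. In this case $A$ is Koszul of dimension $3$ and $1/h_A=1-Nt+Nt^2-t^3$.
\end{lemma}

{\it Proof of the lemma :}
If $K$ and $K'$ are resolutions, their duality shows that $A$ is regular, and the other assertions can be read from $K$. In general, the terms $K_2,K_1,K_0$ are the beginning of a free resolution of $k$. So, up to a shift, $H_3(K')\simeq\Ext^0_A(k,A)$ and $H_2(K')\simeq\Ext^1_A(k,A)$. If $A$ is regular, its dimension is at least $2$ because it has a nonzero quadratic relation. These two groups then vanish. The same argument applies on the other side. $\Box$

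\subsection{A potential attached to a quadratic algebra}

Let
$$R=k\langle x_1,\dots,x_m\rangle/(r_1,\dots,r_\rho),$$
where $\rho\geq1$ and the $r_j$ are homogeneous of degree $2$. To the letters $x_i$ we add letters $z_1,\dots,z_\rho$ and the $2m+3$ letters of
$$\mathcal S=\{s_0,\dots,s_m,\ c,\ e_0,\dots,e_m\}.$$
There are now $N=3m+3+\rho$ letters. We set
\begin{equation}\label{potential}
w=s_0ce_0+s_0e_0c+\sum_{i=1}^m\left(s_0e_i^2+s_i^2e_0+x_is_ie_i\right)+\sum_{j=1}^\rho z_jr_j.
\end{equation}

\begin{theorem}\label{transfer}
The Jacobi algebra $A$ of the potential {\rm (\ref{potential})} is regular if and only if $r_1,\dots,r_\rho$ are linearly independent and $\gldim R\leq2$.
\end{theorem}

{\bf Remark :}

The last sum in (\ref{potential}) is the usual potential attached to a presentation (see [Ke]). The other terms give each $\partial_{x_i}w$ a leading word which cannot overlap the relations of $R$. This is why we need no information on a Gr\"obner basis of $R$. The inequality used below is of Golod--Shafarevich type.\\

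{\it Proof of the theorem \ref{transfer} :}

Order the words by length and then lexicographically, with
$$s_0>\dots>s_m>c>e_0>\dots>e_m>x_1>\dots>x_m>z_1>\dots>z_\rho.$$
We have $\partial_{z_j}w=r_j$. The other relations are the following, with $1\leq i\leq m$ and with the leading word written first:
$$\begin{array}{ll}
\partial_{s_0}w=ce_0+e_0c+\sum_i e_i^2,\qquad & \partial_{s_i}w=s_ie_0+e_0s_i+e_ix_i,\\[2pt]
\partial_{e_0}w=s_0c+cs_0+\sum_i s_i^2, & \partial_{e_i}w=s_0e_i+e_is_0+x_is_i,\\[2pt]
\partial_{c}w=s_0e_0+e_0s_0, & \partial_{x_i}w=s_ie_i+\sum_j\partial_{x_i}(z_jr_j).
\end{array}$$
Denote by $\mathcal O$ the set of these $3m+3$ leading words.\\

{\it Assume first that the $r_j$ are independent and that $\gldim R\leq2$.} The minimal resolution of $k$ over $R$ gives $1/h_R=1-mt+\rho t^2$. Let $\mathcal O_R$ be the set of leading words of the nonzero elements of the ideal $(r_1,\dots,r_\rho)$ of $k\langle x_1,\dots,x_m\rangle$. Call a word {\it admissible} if it has no factor in $\mathcal O\cup\mathcal O_R$. Any other word is equal in $A$ to a combination of smaller words. So the admissible words span $A$. Let $b_n$ be the number of those of length $n$.

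The admissible words form a basis of a free product of three monomial algebras, whose generators are respectively the $x_i$, the $z_j$ and the elements of $\mathcal S$. The first two have Hilbert series $h_R$ and $(1-\rho t)^{-1}$. The third has quadratic relations. By [Fr], the inverse of its Hilbert series is $\sum_n\gamma_n(-t)^n$, where $\gamma_n$ counts the words of length $n$ in $\mathcal S$ all of whose factors of length $2$ belong to $\mathcal O$. The only such word of length at least $3$ is $s_0ce_0$. For a free product the series $1/h-1$ is additive, so
$$\begin{array}{rcl}
\left(\sum_nb_nt^n\right)^{-1}&=&1+(-mt+\rho t^2)-\rho t+\left(-(2m+3)t+(3m+3)t^2-t^3\right)\\[3pt]
&=&1-Nt+Nt^2-t^3.
\end{array}$$

Set $a_n=\dim A_n$, so that $a_n\leq b_n$. We show by induction on $n$ that $a_n=b_n$ and that $H_2(K)$ and $H_3(K)$ vanish in internal degree $n$. This is clear for $n=0$. Let $n\geq1$. By induction, the admissible words form a basis of $A$ in degrees less than $n$. The letter $z_1$ occurs in no word of $\mathcal O\cup\mathcal O_R$. So multiplication by $z_1$, on either side, is injective from $A_{n-3}$ to $A_{n-2}$. Hence $H_3(K)_n=0$. The Euler characteristic of $K$ in degree $n$ now gives
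$$\dim H_2(K)_n=a_n-Na_{n-1}+Na_{n-2}-a_{n-3}=a_n-b_n\leq0.$$
Thus $H_2(K)_n=0$ and $a_n=b_n$. So $K$ is a resolution of $k$. The same argument applies to $K'$, and $A$ is regular by lemma \ref{criterion}.\\

{\it Assume now that $A$ is regular.} By lemma \ref{criterion}, $K$ is the minimal resolution of $k$. So $\dim\Tor_2^A(k,k)=N$, and the $N$ relations $\partial_gw$ are linearly independent. In particular the $r_j$ are independent.

Sending the $z_j$ and the elements of $\mathcal S$ to zero kills all the relations of $A$ other than the $r_j$. This defines a morphism $\pi:A\to R$, which is a retraction of the natural morphism $R\to A$. Hence
$$\pi_*:\Tor_3^A(k,k)\to\Tor_3^R(k,k)$$
is onto. Its source has dimension one and is concentrated in degree $3$. For a quadratic algebra $T(V)/(W)$, the bar complex identifies the degree $3$ part of $\Tor_3$ with $(W\otimes V)\cap(V\otimes W)$, functorially. So $\Tor_3^A(k,k)$ is spanned by $\widehat w$. Each word of $\widehat w$ contains a letter killed by $\pi$. Therefore $\pi_*=0$, so $\Tor_3^R(k,k)=0$ and $\gldim R\leq2$. $\Box$

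\section{Study of two examples}

Let $q$ be a unit of a commutative ring $C$ and set
$$B=C\langle x,y\rangle/(yx-qxy-x^2).$$
This is an Ore extension of $C[x]$ attached to the automorphism $x\mapsto qx$, and either $y$ or $y-x$ can be taken as the Ore variable. So the left module $P=B/B(y-x)$ and the right module $Q=B/yB$ both have $(x^n)_{n\geq0}$ as a basis over $C$. By induction one has $yx^n=q^nx^ny+[n]x^{n+1}$. We will use this identity in the form
\begin{equation}\label{identity}
yx^{n-1}=q^{n-1}x^{n-1}(y-x)+[n]\,x^n\qquad(n\geq1).
\end{equation}

\subsection{A line of potentials}

Here $C=k$ is a field. Let $R_q$ be the algebra with generators $x,y,u,v$ and relations
$$r_1=yx-qxy-x^2,\qquad r_2=uy,\qquad r_3=(y-x)v.$$
The idea of placing an Ore extension between two such annihilators comes from [An] and [F-G-L]; see also [P-P], chapter 6.

\begin{proposition}\label{dimension two}
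One has $\gldim R_q\leq2$ if and only if $[n]\neq0$ for all $n\geq1$.
\end{proposition}

{\it Proof of the proposition :}

Write $R=R_q$. The three relations are independent, so the minimal resolution of the left module $k$ starts with
$$R(-2)^3\xrightarrow{\ \delta\ }R(-1)^4\longrightarrow R\longrightarrow k\to0.$$
Thus $\gldim R\leq2$ if and only if $\delta$ is injective. Multiplying (\ref{identity}) on the left by $u$, and then on the right by $v$, we get in $R$
\begin{equation}\label{consequences}
q^{n-1}ux^{n-1}(y-x)+[n]\,ux^n=0,\qquad [n]\,ux^nv=0\qquad(n\geq1).
\end{equation}

Assume that no $[n]$ vanishes. Order the words by length and then lexicographically, with $y>x$. By (\ref{consequences}), $R$ is spanned by the words having no factor among
$$yx,\qquad yv,\qquad ux^{n-1}y,\qquad ux^nv\qquad(n\geq1).$$
The letters $u$ and $v$ cut such a word into blocks $x^iy^j$, possibly empty. A block which follows $u$ or precedes $v$ must have $j=0$. A block which does both must be empty. There is no other constraint. So a block contributes $(1-t)^{-2}$ to the generating series, with an extra factor $1-t$ for each of these two conditions. Each letter $u$ or $v$ accounts for exactly one extra factor. The generating series of our words is therefore
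$$\sum_nb_nt^n=\sum_{j\geq0}\frac{\left(2t(1-t)\right)^j}{(1-t)^{2j+2}}=\frac1{1-4t+3t^2}.$$
Set $a_n=\dim R_n\leq b_n$. Let $n\geq 1$, and suppose that $a_i=b_i$ for $i<n$. Then
$$\dim(\Ker\delta)_n=a_n-4a_{n-1}+3a_{n-2}=a_n-b_n\leq0.$$
By induction, $a_n=b_n$ for all $n$ and $\delta$ is injective.

Assume now that $[n]=0$ for some $n\geq 1$. The row of $\delta$ which corresponds to $r_3$ has the single nonzero entry $y-x$. So (\ref{consequences}) shows that $(0,0,ux^{n-1})$ lies in $\Ker\delta$. It remains to see that $ux^{n-1}\neq0$. Define a right $R$-module structure on $k\xi\oplus Q$ as follows. The letters $x$ and $y$ kill $\xi$ and act on $Q$ through $B$. The letter $v$ acts by zero. The letter $u$ kills $Q$ and sends $\xi$ to $1\in Q$. The three relations hold, and $\xi\cdot ux^{n-1}=x^{n-1}\neq0$. $\Box$\\

Let $w_q$ be the potential (\ref{potential}) attached to $R_q$, with $(x_1,x_2,x_3,x_4)=(y,x,u,v)$. Here $m=4$, $\rho=3$ and $N=18$. Theorem \ref{transfer} and proposition \ref{dimension two} give the following result.

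\begin{theorem}\label{example}
For every field $k$ and every $q\in k^\times$, the Jacobi algebra of $w_q$ over $k$ is regular if and only if $[n]\neq0$ for all $n\geq1$.
\end{theorem}

\subsection{A family of polynomial growth}

We return to a commutative ring $C$. Let $\epsilon:Q\otimes_BP\to C$ be the projection on the component of degree zero. Let $u$ be a symbol of degree one, and consider the $B$-bimodule
$$D=B\oplus I,\qquad I=\bigoplus_{j\geq1}(P\otimes_CQ)\,u^j.$$
It becomes a graded algebra, in which $I$ is an ideal, if we set
$$(a\otimes b)u^i\cdot(a'\otimes b')u^j=\epsilon(b\otimes a')\,(a\otimes b')u^{i+j}.$$
We write $u$ for $(1\otimes1)u$. The algebra $D$ is generated by $x,y,u$. It is free over $C$ with Hilbert series $(1-t)^{-3}$, and its construction commutes with base change.

\begin{proposition}\label{polynomial}
Let $C=k$ be a field. Then $D$ has finite global dimension if and only if $[n]\neq0$ for all $n\geq1$.
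\end{proposition}

{\it Proof of the proposition :}

Set $L=Du=\bigoplus_{j\geq1}(P\otimes1)u^j$. As a left $D$-module, $I$ is the direct sum of the modules $Lx^n$ for $n\geq0$, and each of them is a shift of $L$. Let $\Sigma$ be the set of $n\geq1$ such that $[n]=0$.

By (\ref{identity}) we have $x^{n-1}(y-x)=-q^{1-n}[n]x^n$ in $Q$. Moreover $B$ is a domain. So right multiplication by $y-x$ on $D$ has kernel $\bigoplus_{n\in\Sigma}Lx^{n-1}$, and its image is
$$D(y-x)=B(y-x)\oplus\bigoplus_{n\geq1,\ n\notin\Sigma}Lx^n.$$
Right multiplication by $u$ maps $D$ onto $L$, with kernel $J=B(y-x)\oplus\bigoplus_{n\geq1}Lx^n$. Omitting the shifts, we have three exact sequences of left $D$-modules:
$$\begin{array}{c}
0\to\bigoplus_{n\in\Sigma}L\to D\to D(y-x)\to0,\\[4pt]
0\to D(y-x)\to J\to\bigoplus_{n\in\Sigma}L\to0,\\[4pt]
0\to J\to D\to L\to0.
\end{array}$$

If $\Sigma$ is empty, then $L$ and $I$ have projective dimension at most $1$. So $B=D/I$ has projective dimension at most $2$ over $D$. As $k$ has a free resolution of length $2$ over $B$, we get $\gldim D\leq4$.

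Suppose that $\Sigma$ is not empty and that $\gldim D$ is finite. Let $i$ be the largest integer such that $\Tor_i^D(k,L)\neq0$. In the first sequence the kernel lies in $D_+$, so $\Tor_{i+1}^D(k,D(y-x))\neq0$. The second sequence then gives $\Tor_{i+1}^D(k,J)\neq0$. The third gives $\Tor_{i+2}^D(k,L)\neq0$, which contradicts the choice of $i$. $\Box$

\section{Applications}

\subsection{Poincar\'e duality over the base}

The following statement is the analogue, for an algebraic base, of the Poincar\'e duality proved in [Ch] for formal deformations. The last step of the proof is the one used there.

\begin{corollary}
Let $A$ be a flat family over $C$ all of whose fibres are regular of dimension $d$. Then $\Ext_A^i(C,A)=0$ for $i\neq d$, and $\Omega=\Ext^d_A(C,A)$ is an invertible $C$-module. For every left $A$-module $M$, graded or not, and every $i$, one has
$$\Ext_A^i(C,M)\simeq\Tor^A_{d-i}(\Omega,M).$$
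\end{corollary}

By theorem \ref{open}, this applies to a noetherian flat family in a neighbourhood of any regular fibre.\\

{\it Proof of the corollary :}

By theorem \ref{open} c) and lemma \ref{syzygy}, $C$ has a resolution by finite free modules. So the modules $\Ext^i_A(C,A)$ commute with localization of $C$. The proof of theorem \ref{open} b) shows that, locally on $\Spec C$, they vanish for $i\neq d$ and $\Omega$ is free of rank one. The $d$-th syzygy of $C$ is finitely presented, and it is projective locally on $\Spec C$. So it is projective. Hence $C$ has a resolution $F_\bullet$ of length $d$ by finitely generated projective modules. Its dual, read backwards, is a projective resolution of $\Omega$. We conclude with the isomorphism $\Hom_A(F_\bullet,M)\simeq\Hom_A(F_\bullet,A)\otimes_AM$. $\Box$

\subsection{The set of regular potentials}

\begin{corollary}
In the space of complex cubic potentials in $18$ variables, the set of those whose Jacobi algebra is regular is not constructible. It is not open for the usual topology either.
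\end{corollary}

{\it Proof of the corollary :}

By theorem \ref{example}, its inverse image under the map $q\mapsto w_q$, defined on $\mathbb C^\times$, is the complement of the set of roots of unity other than $1$. This complement is neither finite nor cofinite. It contains $1$ but no neighbourhood of $1$. $\Box$

\subsection{Flat families which are not noetherian}

\begin{corollary}\label{flat}
Let $C$ be a principal ideal domain and let $q$ be a unit of $C$ such that $[n]\neq0$ for all $n\geq1$. Set
$$U=\{\p\in\Spec C\mid [n]\notin\p\ \hbox{for all}\ n\geq1\}.$$

a) For every $d\geq3$, there is a flat family over $C$, generated in degree one, whose fibres are regular of dimension $d$ on $U$ and are not regular outside $U$.

b) There is a flat family over $C$, generated in degree one and with Hilbert series $(1-t)^{-3}$, whose fibres have finite global dimension exactly on $U$.
\end{corollary}

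{\it Example 1 :} For $C=\mathbb C[q,q^{-1}]$, the set $U$ is the complement of the nontrivial roots of unity. So the noetherian hypothesis cannot be replaced by finite generation in theorem \ref{open}, either for the global dimension or for regularity without growth condition.\\

{\it Example 2 :} For $C=\Z$ and $q=1$, the set $U$ is reduced to the generic point. We get a flat finitely generated $\Z$-algebra which is regular over $\mathbb Q$ and has no regular reduction. In contrast, a noetherian flat family over $\Z$ with regular generic fibre is regular modulo almost all primes, by theorem \ref{open}.\\

{\it Example 3 :} For $C=\overline{\mathbb F}_p[q,q^{-1}]$, the set $U$ is again reduced to the generic point.\\

{\it Proof of the corollary \ref{flat} :}

Part b) follows from proposition \ref{polynomial}. For a), we first take $d=3$. Let $A$ be the Jacobi algebra of $w_q$ over $C$, and let $\widetilde A$ be its quotient by the ideal of $C$-torsion elements. This is a flat family with the same generic fibre as $A$. By theorem \ref{example} and lemma \ref{criterion}, all its fibres have the Hilbert series
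$$h=(1-18t+18t^2-t^3)^{-1}.$$

If $\p\in U$, then $A(\p)$ is regular with Hilbert series $h$. So it is equal to its quotient $\widetilde A(\p)$.

Conversely, assume that $\widetilde A(\p)$ is regular. It is generated in degree one, and $h$ shows that it has $18$ generators, an $18$-dimensional space of quadratic relations, and $l=3$. By (\ref{shape}), its dimension is at least $3$ and its $\Tor_2$ is concentrated in degree $2$. So it is a quadratic algebra. The $18$ elements $\partial_gw_q$ are relations of $\widetilde A(\p)$, and they are independent because their leading words are distinct. Hence $\widetilde A(\p)=A(\p)$, and theorem \ref{example} gives $\p\in U$.

For $d>3$, take $\widetilde A\otimes_CC[t_1,\dots,t_{d-3}]$. Over a field, the minimal resolution of $k$ for such a tensor product is the tensor product of the two minimal resolutions. So adjoining a central variable preserves and reflects regularity, and it raises the dimension by one. $\Box$

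\section{Bibliography}

[An] D. J. Anick : {\it Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. {\bf 122} (1985), 87--112.

[A-S] M. Artin, W. Schelter : {\it Graded algebras of global dimension 3}, Adv. Math. {\bf 66} (1987), 171--216.

[A-T-V] M. Artin, J. Tate, M. Van den Bergh : {\it Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol. I, Progr. Math. {\bf 86}, Birkh\"auser (1990), 33--85.

[Bo] R. Bocklandt : {\it Graded Calabi Yau algebras of dimension 3}, J. Pure Appl. Algebra {\bf 212} (2008), 14--32.

[Ch] S. Chemla : {\it Duality properties for quantum groups}, arXiv preprint (2009).

[Dr] V. G. Drinfeld : {\it On quadratic commutation relations in the quasiclassical case}, Selecta Math. Soviet. {\bf 11} (1992), 317--326.

[Fr] R. Fr\"oberg : {\it Determination of a class of Poincar\'e series}, Math. Scand. {\bf 37} (1975), 29--39.

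[F-G-L] R. Fr\"oberg, T. Gulliksen, C. L\"ofwall : {\it Flat families of local, artinian algebras with an infinite number of Poincar\'e series}, Lecture Notes in Math. {\bf 1183}, Springer (1986), 170--191.

[G] V. Ginzburg : {\it Calabi--Yau algebras}, arXiv:math/0612139.

[HR] {\it A noncommutative Hochster--Roberts theorem}, preprint (2026), arXiv:2612.13948.

[Ke] B. Keller : {\it Deformed Calabi--Yau completions}, with an appendix by M. Van den Bergh, J. Reine Angew. Math. {\bf 654} (2011), 125--180.

[P-P] A. Polishchuk, L. Positselski : {\it Quadratic algebras}, University Lecture Series {\bf 37}, Amer. Math. Soc. (2005).

[S-Z] D. R. Stephenson, J. J. Zhang : {\it Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. {\bf 125} (1997), 1593--1605.

\end{document}
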